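\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tx}{\tilde x}
\newcommand{\ty}{\tilde y}

\begin{document}

\title{Self-joinings of substitution tiling systems and the second eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study self-joinings of the subshifts and one-dimensional tiling systems generated by a primitive aperiodic substitution. For two letters and second eigenvalue $\pm1$, weak mixing implies minimal self-joinings. For any number of letters and a second eigenvalue outside the unit circle, almost every choice of tile lengths gives a mildly mixing system with finitely many ergodic self-joinings up to time shifts; for two letters this system has minimal self-joinings. We also exhibit a substitution of the latter kind whose tiling system is rigid and weakly mixing for a residual set of tile lengths.
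\end{abstract}

\maketitle

\section{Introduction}

Let $(T_t)$ be an ergodic action of $\Z$ or $\R$ on a probability space $(X,\mu)$, and let $L^2_0$ be the space of square integrable functions of mean zero. A sequence $(t_n)$ is \emph{mixing} if $f\circ T_{t_n}\to0$ weakly for all $f\in L^2_0$. A function $f$ is \emph{rigid} if $f\circ T_{t_n}\to f$ in $L^2$ for some $t_n\to\infty$. The system is
\begin{enumerate}
\item \emph{weakly mixing} if its eigenfunctions are constant;
\item \emph{mildly mixing} if its rigid functions are constant;
\item \emph{rigid} if all functions in $L^2$ are rigid along a common sequence.
\end{enumerate}
A \emph{self-joining} is a $(T_t\times T_t)$-invariant measure $\rho$ on $X\times X$ with both marginals $\mu$. The measures $(I\times T_t)\rho$ are its \emph{time shifts}. The system has \emph{minimal self-joinings} if every ergodic self-joining is $\mu\times\mu$ or a time shift of the diagonal measure.

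Throughout, $\zeta$ is a primitive aperiodic substitution on $d$ letters, with subshift $(X_\zeta,S)$. A word is \emph{admissible} if it occurs in $X_\zeta$. The vector $\ell(w)\in\Z^d$ counts the letters of a word $w$, and the matrix $M$ is defined by $\ell(\zeta(w))=M\ell(w)$. Its Perron eigenvalue is $\lambda$, and $g$ is a fixed positive vector with $M^{\mathsf T}g=\lambda g$. If $d=2$, the other eigenvalue is denoted by $\beta$.

For $h\in\R^d_+=(0,\infty)^d$, let $\Omega_h$ be the space of tilings of $\R$ by labelled intervals in which a tile of type $a$ has length $h_a$ and the sequence of labels lies in $X_\zeta$. The flow $T_tx=x-t$ on $\Omega_h$ is minimal and has a unique invariant probability measure $\mu_h$. We call it the \emph{tiling system} with lengths $h$.

These systems are never strongly mixing \cite{DK,CS}, and their eigenvalues are well understood. Much less is known about their joinings. Minimal self-joinings were introduced by Rudolph \cite{Ru}, and were established for Chacon's transformation in \cite{JRS} and for flows over it in \cite{JP}. The result closest to ours is due to Son \cite{Son}. It gives minimal self-joinings and mild mixing for the subshifts of
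\[
\theta:0\to001,\ 1\to11001\qquad\text{and}\qquad\eta:0\to001,\ 1\to11100,
\]
and for their tiling systems with irrational length ratio. Son also treats the substitutions $a\to aA$, $b\to bA$. In all these examples $\beta=1$, and the proofs depend on the particular form of the words.

When $M$ has a second eigenvalue outside the unit circle, Kenyon, Sadun and Solomyak \cite{KSS} characterized topological mixing for two letters, and Bufetov and Solomyak \cite{BS} proved H\"older bounds on spectral measures for almost all lengths. See \cite{MS} for recent work on the Salem case. We know of no earlier description of the joinings in these cases. Mild mixing alone would not give minimal self-joinings, even in rank one \cite{CR}.

The hypotheses of our main result involve only the matrix $M$ and the lengths.

\begin{Theorem}[cf. Theorems \ref{general}, \ref{two}, \ref{rigid}]\label{main}\mbox{}
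\begin{enumerate}[(i)]
\item Let $d=2$ and $\beta=\pm1$. Every weakly mixing tiling system of $\zeta$, in particular every one with $h_0/h_1$ irrational, has minimal self-joinings and is mildly mixing. The subshift has these properties if and only if $|\zeta^2(0)|$ and $|\zeta^2(1)|$ are coprime.
\item Let $d$ be arbitrary, and let $M$ have an eigenvalue $\beta$ with $1<|\beta|<\lambda$. For all $h$ outside a set of Hausdorff dimension less than $d$, the system $\Omega_h$ is mildly mixing and has finitely many ergodic self-joinings up to time shifts. All of them except the product are finite-to-one. If $d=2$, the system has minimal self-joinings.
\item For $\zeta:0\to0001,\ 1\to0111$, to which (ii) applies, $\Omega_h$ is rigid and weakly mixing for a residual set of $h$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{dichotomy}
Let $d=2$. If $|\beta|\ge1$, then $\Omega_h$ has minimal self-joinings for almost every $h$. If $|\beta|<1$, it has minimal self-joinings for no $h$.
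\end{Corollary}

For $\theta$ and $\eta$ the two lengths in (i) are $11$ and $21$, so (i) contains the main theorem of \cite{Son}. A weakly mixing transformation or flow with minimal self-joinings that is not strongly mixing has minimal self-joinings of all orders, by a theorem of Ryzhikov (\cite{Ry}; see \cite[Theorem 2.1, Corollary 2.1]{Son}). This applies to all the systems with minimal self-joinings above.

Part (iii) shows that irrationality of the length ratio does not suffice in (ii). An example with four letters shows that the last sentence of (ii) fails for larger alphabets. Part (ii) does not decide any prescribed $h$, such as $g$ or $(1,\dots,1)$, and we leave those cases open.

Several ideas are borrowed. Comparing two pieces of a generic orbit to obtain extra invariance goes back to \cite{JRS} and Ratner \cite{Ra}. The counting argument in Lemma \ref{key} is in the spirit of King's work on finite rank mixing maps \cite{Ki}, and overlaps of tiles are used as in Solomyak \cite{So}. Lemma \ref{fourth} adapts the product estimate and the Erd\H os--Kahane argument of \cite{BS}. The functions $H_z$ of Section 3.2 are those of Dumont and Thomas \cite{DT} and Bufetov \cite{Bu}. Lemma \ref{decode} is a continuous version of the recognizability theorem for two-letter morphisms in \cite[Theorem 3.1]{BSTY}; see also \cite{KMP}.

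In Section 2 we reduce the classification of joinings to a question about pairs of self-similar tilings.

In Section 3 we find mixing sequences for almost all lengths and use them to prove (ii) for general alphabets.

In Section 4 we treat two letters and give examples.

In Section 5 we prove (iii).

\section{Joinings}

We write $\ip kh=\sum_ak_ah_a$, also for complex vectors. The letter $C$ denotes positive constants that may change from line to line. Replacing $\zeta$ by a power does not change $X_\zeta$ or $\Omega_h$.

\subsection{Supertiles and test functions}

An \emph{$n$-supertile of type $a$} is a patch with labels $\zeta^n(a)$. Its length is $h^{(n)}_a$, where $h^{(n)}=(M^{\mathsf T})^nh$. By Moss\'e's theorem (\cite{Mo}; see also \cite{BSTY}), each $x\in\Omega_h$ can be grouped in exactly one way into $n$-supertiles whose sequence of types lies in $X_\zeta$. For fixed $n$, the grouping near a point depends only on a bounded neighborhood of that point. On $\Omega_g$, expansion by $\lambda$ followed by subdivision is a homeomorphism $\sigma$.

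Fix a countable set of real functions $\varphi\in C_c^\infty(\R)$ such that every real continuous function of compact support is a uniform limit of members of the set with supports in a common interval. Given such a $\varphi$, a level $n$ and a letter $a$, put
\begin{equation}\label{test}
f(x)=\sum_p\varphi(-p),
\end{equation}
where $p$ runs over the left endpoints of the $n$-supertiles of type $a$ in $x$. These functions are continuous. They span a dense subspace of $L^2(\mu_h)$, since the supertiles containing the origin almost surely exhaust $\R$.

Let $A_Rf=R^{-1}\int_0^Rf\circ T_t\,dt$. We call the functions $(I-A_R)^df$, $R\in\mathbb N$, \emph{test functions}. They form a countable family, defined for all $h$ at once. By the mean ergodic theorem they span a dense subspace of $L^2_0(\mu_h)$. Each has the form \eqref{test} for a real $\varphi\in C^\infty_c(\R)$ with $\widehat\varphi(\omega)=O(|\omega|^d)$ at $0$.

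For $m\ge n$ and a letter $b$, consider the $n$-supertiles of type $a$ inside an $m$-supertile of type $b$. Let $N$ run over the letter count vectors of the words preceding them there, and put
\[
F^m_b(s)=\sum_N\varphi(s-\ip Nh),\qquad Z^m_b(\xi)=\sum_N\exp(-2\pi i\ip N\xi)\quad(\xi\in\R^d).
\]
Then $\widehat{F^m_b}(\omega)=\widehat\varphi(\omega)Z^m_b(\omega h)$, and
\begin{equation}\label{sum}
f(T_sx)=\sum_{(b,q)}F^m_b(s-q).
\end{equation}
The sum is over the $m$-supertiles of $x$, with type $b$ and left endpoint $q$. If $s$ is farther than a fixed constant from all their endpoints, only the supertile containing $s$ contributes.

\subsection{Limit pairs}

Multiplying $h$ by a constant only changes the unit of time. When studying the joinings of a single system, we therefore assume that $\lambda^{-n}h^{(n)}\to g$.

A pair $(x,y)$ is \emph{generic} for a self-joining $\rho$ if the forward and backward averages of every continuous function along $(T_sx,T_sy)$ converge to its $\rho$-integral. If $\rho$ is ergodic, $\rho$-almost every pair is generic. For a generic pair the same limit is obtained along any intervals
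\begin{equation}\label{window}
U_n\subset[-C\lambda^n,C\lambda^n]\quad\text{with}\quad|U_n|\ge\lambda^n/C.
\end{equation}
We also recall that if $(I\times T_t)\rho=\rho$ and $T_t$ is ergodic, then $\rho$ is the product measure. This follows from the mean ergodic theorem in the second coordinate. In a weakly mixing system every $T_t$ with $t\ne0$ is ergodic.

Let $x^{[n]}$ be the tiling of $\R$ by the $n$-supertiles of $x$, contracted by $\lambda^{-n}$. We say that $x^{[n]}\to\tx\in\Omega_g$ along a sequence $n\to\infty$ if, for suitable indexings of the tiles by $\Z$, the label and the endpoints of each tile converge. Every sequence has a subsequence along which this happens. A \emph{limit pair} of $(x,y)$ is a limit $(\tx,\ty)$ of $(x^{[n]},y^{[n]})$ along a common sequence. Replacing $n$ by $n-1$ shows that $(\sigma\tx,\sigma\ty)$ is then a limit pair too.

An \emph{overlap} of $(\tx,\ty)$ consists of a tile of $\tx$ and a tile of $\ty$ whose interiors meet. If these have types $a,b$ and left endpoints $p,q$, the \emph{type} of the overlap is $(a,b,q-p)$, and $q-p$ is its \emph{offset}. Index the tiles so that those of index $0$ contain the origin. Let $u_0=0$ and $u_{i+1}-u_i=\ell(\tx_i)$, where $\tx_i$ is the label of the $i$-th tile, and define $u'_j$ in the same way from $\ty$. The \emph{drift} of the overlap of tiles $i$ and $j$ is $u'_j-u_i\in\Z^d$.

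Suppose that two overlaps of a limit pair have drifts $k$ and $k'$. Then their offsets differ by $\ip{k-k'}g$. For large $n$ in the defining sequence, the offsets of the corresponding pairs of $n$-supertiles of $x$ and $y$ differ by exactly
\begin{equation}\label{offset}
\ip{M^n(k-k')}h .
\end{equation}

\begin{Lemma}\label{orbits}
Let $\sim$ be a translation invariant equivalence relation on $\Omega_g$ whose classes have at most $K$ elements, and let $x\in\Omega_h$. The tilings $y$ such that $\tx\sim\ty$ for all limit pairs of $(x,y)$ lie in at most $K$ orbits.
\end{Lemma}

\begin{proof}
Take $K+1$ such tilings, and a sequence $n_j$ along which their renormalizations and those of $x$ converge. Two of them, say $y$ and $y'$, have the same limit. So there are $t_j=o(\lambda^{n_j})$ and $R_j\to\infty$ such that $y'$ and $y+t_j$ have the same $n_j$-supertiles on $[-R_j\lambda^{n_j},R_j\lambda^{n_j}]$. If a subsequence of $(t_j)$ converges to $t$, then $y'=y+t$, and we are done.

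Otherwise, define $m_j$ by $\lambda^{m_j}\le|t_j|<\lambda^{m_j+1}$. Then $m_j\to\infty$, and $m_j<n_j$ for large $j$. Along a subsequence of $(m_j)$, the renormalizations of $x,y,y'$ converge to $\tx,z,z+t$ with $1\le|t|\le\lambda$. Hence $z\sim z+t$, and so $z\sim z+it$ for all $i\in\Z$. These tilings are distinct by aperiodicity, which is a contradiction.
\end{proof}

\begin{Theorem}\label{criterion}
Let $\sim$ and $K$ be as in Lemma \ref{orbits}, and let $\Omega_h$ be weakly mixing. Suppose that $\tx\sim\ty$ for every limit pair of every pair that is generic for a non-product ergodic self-joining. Then:
\begin{enumerate}[(a)]
\item the non-product ergodic self-joinings are time shifts of at most $K$ joinings;
\item their conditional measures over either coordinate are carried by at most $K$ points;
\item $\Omega_h$ is mildly mixing.
\end{enumerate}
In particular, if $K=1$, then $\Omega_h$ has minimal self-joinings.
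\end{Theorem}

\begin{proof}
If $(x,y)$ is generic for $\rho$, then $(x,T_ty)$ is generic for $(I\times T_t)\rho$. Let $\rho_0,\dots,\rho_K$ be non-product ergodic self-joinings. For almost every $x$ there are $y_0,\dots,y_K$ with $(x,y_i)$ generic for $\rho_i$. Two of the $y_i$ lie in one orbit by Lemma \ref{orbits}, and this gives (a).

A non-product $\rho$ is not invariant under $I\times T_t$ for any $t\ne0$. So each orbit contains at most one $y$ with $(x,y)$ generic for $\rho$. This gives (b).

Suppose that a non-constant function is rigid along $t_j\to\infty$. The functions rigid along $(t_j)$ define a nontrivial weakly mixing factor $Y$ on which $T_{t_j}\to I$. The centralizer of the flow on $Y$ is a Polish group. The graph joining of each of its elements lifts to a non-product ergodic self-joining of $\Omega_h$. By (a), the centralizer is a union of at most $K$ cosets of $\{T_t:t\in\R\}$. By Baire's theorem one of the compact sets $\{T_t:|t|\le n\}$ has interior in it, and so $\{T_t:|t|\le2n\}$ is a neighborhood of $I$. Thus for large $j$ we have $T_{t_j-s_j}=I$ on $Y$, with $|s_j|\le2n$. This contradicts weak mixing.
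\end{proof}

\section{Substitutions with a second expanding eigenvalue}

In this section $M^{\mathsf T}\chi=\beta\chi$, where $\chi\in\mathbb C^d\setminus\{0\}$ and $1<|\beta|<\lambda$. Note that $\chi$ is not proportional to $g$.

\begin{Theorem}\label{general}
There are an integer $K$ and a set $\mathcal E\subset\R^d_+$ of Hausdorff dimension less than $d$ such that conclusions (a)--(c) of Theorem \ref{criterion} hold for every $h\notin\mathcal E$.
\end{Theorem}

We call $\ip{\ell(w)}\chi$ the \emph{discrepancy} of the word $w$. An admissible word $w$ is a concatenation of words $\zeta^j(b)$ with $\lambda^j\le C|w|$, with at most $C$ of them for each $j$. Therefore
\begin{equation}\label{disc}
|\ip{\ell(w)}\chi|\le C|w|^\alpha,\qquad\alpha=\log|\beta|/\log\lambda\in(0,1).
\end{equation}

A \emph{return word} is a nonempty word $v$ such that $v$ followed by its first letter is admissible. Some return word has nonzero discrepancy. Otherwise, in any admissible word we could discard everything before the last occurrence of the first letter, and repeat this on the word following that letter. All discrepancies would then be at most $d\max_a|\chi_a|$ in modulus, whereas $\zeta^n(a)$ has discrepancy $\beta^n\chi_a$.

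Fix such a $v$. Passing to a power of $\zeta$, we assume that $v$ followed by its first letter occurs in every $\zeta(b)$.

\subsection{Mixing sequences}

\begin{Lemma}\label{fourth}
There is $\gamma\in(0,1)$, depending only on $\zeta$ and $\chi$, such that for each test function
\[
\int_{[0,1]^d}|Z^m_b(\xi)|^4\,d\xi\le C\lambda^{(3-\gamma)m}\quad\text{for all $m$ and $b$.}
\]
\end{Lemma}

\begin{proof}
Put $\tau_j=\ip{M^j\ell(v)}\xi$, and let $\|\cdot\|$ denote the distance to $\Z$. The polynomial $Z^{j+1}_b$ is a sum, over the letters $b'$ of $\zeta(b)$, of $Z^j_{b'}$ times a phase. Two of the terms belong to the first letter of $v$, and their phases differ by the factor $\exp(-2\pi i\tau_j)$. We have $\sum_{b'}g_{b'}=\lambda g_b$ and $|1+\exp(2\pi i\tau)|\le2-\|\tau\|^2$. Induction on $\max_b|Z^j_b|/g_b$ gives
\begin{equation}\label{product}
|Z^m_b(\xi)|\le C\lambda^m\prod_{j<m}(1-c\|\tau_j\|^2),
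\end{equation}
where $c\in(0,1)$ does not depend on the test function.

Let $\sum_{i=0}^dc_iz^i$ be the characteristic polynomial of $M$, and put $\Lambda=\sum|c_i|$. Given $\varepsilon>0$, let $\mathcal B$ be the set of $\xi\in[0,1]^d$ for which $\|\tau_j\|\ge1/\Lambda$ for at most $\varepsilon m$ indices $j<m$. Let $[\tau_j]$ be an integer nearest to $\tau_j$.

Since $\sum_ic_i\tau_{j+i}=0$, the integers $\sum_ic_i[\tau_{j+i}]$, $0\le j<m-d$, have modulus at most $\Lambda/2$. For $\xi\in\mathcal B$, at most $(d+1)\varepsilon m$ of them are nonzero. Together with $[\tau_0],\dots,[\tau_{d-1}]$ they determine the sequence $([\tau_j])_{j<m}$. Hence we can fix $\varepsilon$ so small that at most $C|\beta|^{m/2}$ sequences arise from $\mathcal B$.

The complex span of $M^j\ell(v)$, $0\le j<d$, is $M$-invariant, and neither $g$ nor $\chi$ vanishes on it. So it contains eigenvectors $r_\lambda$ and $r_\beta$ of $M$ for $\lambda$ and $\beta$, with $r_\lambda$ real. If $\xi$ and $\xi'$ give the same sequence, then $|\ip{M^j\ell(v)}{\xi-\xi'}|\le1$ for all $j<m$. Using $m-d\le j<m$, we get
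\[
|\ip{r_\lambda}{\xi-\xi'}|\le C\lambda^{-m},\qquad|\ip{r_\beta}{\xi-\xi'}|\le C|\beta|^{-m}.
\]
The real or the imaginary part of $r_\beta$ is linearly independent of $r_\lambda$. Thus each sequence accounts for measure at most $C(\lambda|\beta|)^{-m}$, and $|\mathcal B|\le C\lambda^{-m}|\beta|^{-m/2}$.

The integral over $\mathcal B$ is therefore at most $C\lambda^{3m}|\beta|^{-m/2}$. Off $\mathcal B$, \eqref{product} gives $|Z^m_b|^2\le C\lambda^{2m}(1-c/\Lambda^2)^{2\varepsilon m}$. Finally, $\int|Z^m_b|^2\le C\lambda^m$ by Parseval's identity, and the lemma follows.
\end{proof}

Let $\mathcal L\subset\Z^d$ consist of $0$ and the vectors $\pm\ell(w)$ with $w$ admissible. Fix test functions $f,f'$, with associated functions $F^m_b,F'^{\,m}_{b}$, and put
\[
\Phi_h(t)=\int f\cdot f'\circ T_t\,d\mu_h,\qquad\Gamma^m_{b,b',h}(t)=\int F^m_b(s)F'^{\,m}_{b'}(s+t)\,ds.
\]
For $N\in\mathcal L$, let $\pi_m(b,b',N)$ be the frequency, per letter of a sequence in $X_\zeta$, of the following event: an $m$-supertile of type $b$ starts here, and one of type $b'$ starts at the position with signed letter count $N$ from here. This frequency does not depend on $h$. By \eqref{sum} and unique ergodicity,
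\begin{equation}\label{corr}
\Phi_h(t)=\frac1{\bar h}\sum_{b,b',N}\pi_m(b,b',N)\,\Gamma^m_{b,b',h}(t-\ip Nh),
\end{equation}
where $\bar h$ is the mean tile length.

Supertiles of level $m$ start with frequency at most $C\lambda^{-m}$, and boundedly many start in an interval of length $O(\lambda^m)$. So for each fixed $C_0$,
\begin{equation}\label{weights}
\sum_{N:\ |t-\ip Nh|\le C_0\lambda^m}\pi_m(b,b',N)\le C\lambda^{-m},
\end{equation}
uniformly in $t$, in $m$, and in $h$ in a compact set.

\begin{Lemma}\label{average}
For every compact cube $B\subset\R^d_+$ and all $k\in\Z^d\setminus\mathcal L$,
\[
\int_B|\Phi_h(\ip kh)|\,dh\le C\operatorname{dist}(k,\mathcal L)^{-\gamma/6},
\]
where $C$ does not depend on $k$.
\end{Lemma}

\begin{proof}
We use the maximum norm, and we may assume that the distance is large. Choose $m$ with $\lambda^{3m}\le\operatorname{dist}(k,\mathcal L)<\lambda^{3m+3}$. Let $B'\subset\R^d_+$ be a compact cube containing $B$ in its interior, and write $\Gamma_h=\Gamma^m_{b,b',h}$.

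For $h\in B'$, the function $F^m_b$ is bounded by $C$ and supported in $[-C\lambda^m,C\lambda^m]$, and its gradient in $h$ is at most $C\lambda^m$. The same holds for $F'^{\,m}_{b'}$. Hence $\Gamma_h$ is supported in an interval $[-C_0\lambda^m,C_0\lambda^m]$, and
\begin{equation}\label{lip}
|\Gamma_h(t)-\Gamma_{h'}(t)|\le C\lambda^{2m}|h-h'|\qquad(h,h'\in B').
\end{equation}

By periodicity and Lemma \ref{fourth},
\[
\int_{B'}|Z^m_b(\omega h)|^4\,dh\le C(1+|\omega|^{-d})\lambda^{(3-\gamma)m}.
\]
The function $|\widehat\varphi(\omega)|^4(1+|\omega|^{-d})$ is integrable. Since $|\widehat\Gamma_h|^2\le|\widehat{F^m_b}|^4+|\widehat{F'^{\,m}_{b'}}|^4$, Plancherel's theorem gives
\begin{equation}\label{L2}
\int_{B'}\|\Gamma_h\|_2^2\,dh\le C\lambda^{(3-\gamma)m}.
\end{equation}

Let $N\in\mathcal L$ and $V=k-N$. There is a vector $e$, parallel to a coordinate axis, with $\ip Ve=\lambda^m$ and $|e|\le\lambda^{-2m}$. Let $\mathbf 1_N(h)$ be the indicator of the condition $|\ip Vh|\le(C_0+1)\lambda^m$. Substitute $h+ue$ for $h$, apply \eqref{lip}, and average over $u\in[0,1]$. This gives
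\begin{align*}
\int_B|\Gamma_h(\ip Vh)|\,dh&\le\int_{B'}\mathbf 1_N(h)\Big(\int_0^1|\Gamma_h(\ip Vh+u\lambda^m)|\,du+C\Big)dh\\
&\le\int_{B'}\mathbf 1_N(h)\big(\lambda^{-m/2}\|\Gamma_h\|_2+C\big)\,dh.
\end{align*}
Multiply by $\pi_m(b,b',N)$ and sum. By \eqref{corr}, \eqref{weights} and \eqref{L2}, the integral in the statement is at most
\[
C\lambda^{-m}\big(\lambda^{-m/2}\lambda^{(3-\gamma)m/2}+1\big)\le C\lambda^{-\gamma m/2}.\qedhere
\]
\end{proof}

Put $A=2\sum_ag_a$.

\begin{Lemma}\label{mixing}
There are a constant $C_1$ and a set $\mathcal E\subset\R^d_+$ of Hausdorff dimension less than $d$ with the following property. If $h\notin\mathcal E$ and $k\in\Z^d$ satisfies
\begin{equation}\label{goodk}
|\ip kg|\le A,\qquad|\ip k\chi|\ge C_1,
\end{equation}
then $\ip{M^nk}h$ is a mixing sequence for $\Omega_h$. In particular, $\Omega_h$ is weakly mixing for $h\notin\mathcal E$.
\end{Lemma}

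\begin{proof}
Let $N\in\mathcal L$. If $|\ip Ng|\ge(A+1)\lambda^n$, then $|\ip{M^nk-N}g|\ge\lambda^n$. Otherwise $|\ip N\chi|\le C'|\beta|^n$ by \eqref{disc}, with $C'$ independent of $k,n,N$. Taking $C_1=C'+1$, we get $|\ip{M^nk-N}\chi|\ge|\beta|^n$. In both cases $|M^nk-N|\ge|\beta|^n/C$.

Fix $f,f',k$ and a cube $B$, and put $\psi_n(h)=\Phi_h(\ip{M^nk}h)$. Lemma \ref{average} bounds the integral of $|\psi_n|$ over a slightly larger cube by $C\lambda^{-\varepsilon n}$, where $\varepsilon=\alpha\gamma/6$. On that cube $\psi_n$ has Lipschitz constant at most $C\lambda^n$. To see this, differentiate \eqref{corr} with $m$ fixed and use \eqref{weights}, noting that only vectors with $|N|\le C\lambda^n$ contribute.

If $h\in B$ and $|\psi_n(h)|>1/n$, then $|\psi_n|>1/(2n)$ on the ball about $h$ of radius $r_n=1/(Cn\lambda^n)$. So the set of such $h$ is covered by $Cn\lambda^{-\varepsilon n}r_n^{-d}$ balls of radius $2r_n$. It follows that $\psi_n\to0$ on $B$ outside a set of Hausdorff dimension at most $d-\varepsilon$. Let $\mathcal E$ be the union of these sets over all $f,f',k$ and a countable cover of $\R^d_+$ by cubes. The first assertion follows from the density of the span of the test functions.

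The functional $\ip\cdot\chi$ is unbounded on the real hyperplane $\ip\cdot g=0$. Rounding a suitable point of this hyperplane gives a vector $k$ satisfying \eqref{goodk}. A system with a mixing sequence is weakly mixing.
\end{proof}

\subsection{Joinings of the tiling systems}

For $z\in\Omega_g$, let $D_z:\R\to\mathbb C$ be the continuous function that vanishes at $0$, is affine on tiles, and increases by $\chi_a$ across each tile of type $a$. Since $|\beta^{-1}D_{\sigma z}(\lambda s)-D_z(s)|\le C$, the limit
\[
H_z(s)=\lim_{n\to\infty}\beta^{-n}D_{\sigma^nz}(\lambda^ns)
\]
exists uniformly, and
\begin{equation}\label{H}
|H_z-D_z|\le C,\qquad H_{\sigma z}(\lambda s)=\beta H_z(s).
\end{equation}
On a tile of type $a$ with left endpoint $p$ we have $H_z(p+s)-H_z(p)=\Psi_a(s)$. Here $\Psi_a$ is a continuous function on $[0,g_a]$ that depends only on $a$, and $\Psi_a(g_a)=\chi_a$.

Write $z\sim z'$ if $H_z=H_{z'}$. This equivalence relation is invariant under translations and under $\sigma^{\pm1}$.

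\begin{Lemma}\label{finite}
The classes of $\sim$ have at most $K$ elements, for some $K$. Only finitely many overlap types occur in pairs $\tx\sim\ty$.
\end{Lemma}

\begin{proof}
Choose $R$ so that every tiling in $\Omega_g$ has tiles of all types inside $[-R+1,R-1]$. Let $z[R]$ be the patch of tiles of $z$ meeting $[-R,R]$. It is given by a word from a finite list and a position in a bounded interval. Let $\varpi$ be a common modulus of continuity of the functions $H_z$.

Suppose that $H_z=H_{z'}=G$ on $[-R,R]$ and that $z'[R]=z[R]+t$ with $0<t\le1$. Then $G(s+t)-G(s)$ equals a constant $c$ on $[-R,R-t]$, and $|c|\le\varpi(t)$. Cross a tile of type $a$ in steps of length $t$, with one shorter step at the end. This gives
\[
|\chi_a-(c/t)g_a|\le2\varpi(t)\quad\text{for every }a.
\]
As $\chi$ is not proportional to $g$, the number $t$ is bounded below by a positive constant. Hence there is $K$ such that the restriction of $H_z$ to $[-R,R]$ leaves at most $K$ possibilities for $z[R]$.

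If $z_0,\dots,z_K$ were distinct and equivalent, the patches $(\sigma^{-n}z_i)[R]$ would be distinct for large $n$, which is impossible.

For the second assertion, translate a given overlap so that its tile in $\tx$ starts at $0$. There are then finitely many possibilities for $\tx[R]$, and each leaves at most $K$ for $\ty[R]$.
\end{proof}

\begin{Lemma}\label{key}
Let $h\notin\mathcal E$, and let $(x,y)$ be generic for a non-product ergodic self-joining $\rho$ of $\Omega_h$. Then $\tx\sim\ty$ for every limit pair of $(x,y)$.
\end{Lemma}

\begin{proof}
The conclusion of Lemma \ref{mixing} is unaffected by the normalization of $h$ made in Section 2.2. Choose test functions with $c=\int f(x)f'(y)\,d\rho\ne0$.

There is $\delta>0$, depending only on $g$, such that each tile of $\tx$ meets some tile of $\ty$ in an interval of length at least $3\delta$. Select one such overlap for each tile of $\tx$. If that tile starts at $p$, the interior of the intersection contains $p+U$ for an interval $U=[j\delta,(j+1)\delta]$, $j\in\Z$. Attach to the overlap the triple $(a,b,U)$, where $a,b$ are the types of its tiles. There are finitely many triples.

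Suppose that $L$ selected overlaps have the same triple, and that their drifts satisfy $|\ip{k_r-k_{r'}}\chi|\ge C_1$ for $r\ne r'$. We claim that $L$ is bounded independently of the limit pair.

Let $n$ run through the sequence defining the limit pair. Let $p_r$ and $p_r+s_r$ be the left endpoints of the $n$-supertiles of $x$ and $y$ corresponding to the $r$-th overlap. Each $k_r-k_{r'}$ with $r\ne r'$ satisfies \eqref{goodk}. By \eqref{offset} and Lemma \ref{mixing}, the differences $s_r-s_{r'}$ form mixing sequences. Therefore
\begin{equation}\label{orth}
\Big\|\sum_rf'\circ T_{-s_r}\Big\|_2^2\longrightarrow L\|f'\|_2^2 .
\end{equation}

For $s\in\lambda^nU$, the point $p_r+s$ lies in both supertiles, at distance at least $\lambda^n/C$ from their ends. So
\[
f(T_{p_r+s}x)=F^n_a(s),\qquad f'(T_{p_r+s}y)=F'^{\,n}_b(s-s_r).
\]
The intervals $p_r+\lambda^nU$ satisfy \eqref{window}. With $G_n(s)=\sum_rF'^{\,n}_b(s-s_r)$, genericity gives
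\begin{equation}\label{Lc}
\frac1{\delta\lambda^n}\int_{\lambda^nU}F^n_a(s)G_n(s)\,ds\longrightarrow Lc.
\end{equation}

Now let $q$ be the left endpoint of any $n$-supertile of type $b$ in any $z\in\Omega_h$. Then $G_n(s)=\sum_rf'(T_{q+s-s_r}z)$ for $s\in\lambda^nU$. As $q$ varies, the intervals $q+\lambda^nU$ are disjoint, and their union has density bounded below independently of $n$. By unique ergodicity,
\[
\frac1{\delta\lambda^n}\int_{\lambda^nU}|G_n|^2\le C\Big\|\sum_rf'\circ T_{-s_r}\Big\|_2^2 ,
\]
with $C$ depending only on $\zeta$ and $g$. Together with \eqref{orth}, \eqref{Lc} and the Cauchy--Schwarz inequality, this gives $L^2c^2\le CL\|f\|_\infty^2\|f'\|_2^2$. The claim follows.

Let $k(i)$ be the drift of the overlap selected for the $i$-th tile of $\tx$. On that tile, $\ip{k(i)}\chi$ differs from $D_{\ty}-D_{\tx}$ by at most $C$. So it is bounded at $i=0$ and changes by at most $C$ from $i$ to $i+1$. If $|D_{\ty}-D_{\tx}|$ took a sufficiently large value, the pigeonhole principle would produce a family contradicting the claim.

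By \eqref{H}, it follows that $|H_{\ty}-H_{\tx}|\le C_2$, with one constant $C_2$ for all limit pairs. Apply this to the limit pair $(\sigma^n\tx,\sigma^n\ty)$ and use \eqref{H} again. We obtain $|H_{\ty}-H_{\tx}|\le C_2|\beta|^{-n}$ for every $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Lemmas \ref{mixing}, \ref{finite} and \ref{key} verify the hypotheses of Theorem \ref{criterion}.
\end{proof}

\section{Substitutions on two letters}

Let $d=2$, and let $\chi\ne0$ be a real vector with $M^{\mathsf T}\chi=\beta\chi$.

\begin{Theorem}\label{two}\mbox{}
\begin{enumerate}[(a)]
\item If $|\beta|>1$, then $\Omega_h$ has minimal self-joinings for all $h\notin\mathcal E$.
\item If $\beta=\pm1$, the conclusions of Theorem \ref{main}(i) hold.
\end{enumerate}
\end{Theorem}

We first recall the eigenvalues. By \cite[Theorem 2.3]{CS}, $\Omega_h$ has an eigenfunction of frequency $\omega$ if and only if $\omega\ip{M^n\ell(v)}h\to0$ modulo $1$ for every return word $v$. By aperiodicity we may assume that $00$ is admissible, and one of $11$ and $010$ is admissible as well. So the vectors $\ell(v)$ generate $\Z^2$, and the condition reads
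\begin{equation}\label{eigen}
\omega h^{(n)}\to0\pmod{\Z^2}.
\end{equation}

Suppose that $|\beta|\ge1$ and that \eqref{eigen} holds. The differences $\varepsilon_n$ between $\omega h^{(n)}$ and the nearest lattice points eventually satisfy $\varepsilon_{n+1}=M^{\mathsf T}\varepsilon_n$. Since they tend to $0$, they eventually vanish. Thus, for $|\beta|\ge1$, condition \eqref{eigen} means that $\omega h^{(n)}\in\Z^2$ for some $n$. As $M$ is invertible, $\Omega_h$ is weakly mixing whenever $h_0/h_1$ is irrational.

Taking $h=(1,1)$, we see that for $|\beta|\ge1$ the subshift is weakly mixing if and only if $|\zeta^n(0)|$ and $|\zeta^n(1)|$ are coprime for all $n$. It suffices to check $n=2$, because a vector in $\mathbb F_p^2$ annihilated by a power of a matrix is annihilated by its square.

\subsection{Recovering a tiling}

The next lemma is stated for distributions because this is needed when $|\beta|=1$.

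\begin{Lemma}\label{decode}
For $a=0,1$, let $\nu_a$ be a distribution supported in $[0,g_a]$ with total mass $\chi_a$. For $z\in\Omega_g$, put $\nu_z=\sum\nu_a(\cdot-p)$, summed over the tiles of $z$, with type $a$ and left endpoint $p$. If $(\tx,\ty)$ has finitely many overlap types and $\nu_{\tx}=\nu_{\ty}$, then $\tx=\ty$.
\end{Lemma}

\begin{proof}
For an arbitrary one-sided sequence $w=w_0w_1\cdots$, let $\nu_w$ be the corresponding sum over the tiling of $[0,\infty)$ by $w$. The distributions $\nu_{00\cdots}$ and $\nu_{11\cdots}$ differ, since their mean densities are $\chi_0/g_0\ne\chi_1/g_1$. So there is a largest $\tau\in[0,\infty)$ such that all $\nu_w$ agree on $(-\infty,\tau)$.

Let $g_*=\min(g_0,g_1)$. Splitting off the first tile shows that the restriction of $\nu_w$ to $(-\infty,\tau+g_*)$ depends only on $w_0$. By maximality of $\tau$,
\begin{equation}\label{first}
\text{for each $\varepsilon>0$, the restriction of $\nu_w$ to $(-\infty,\tau+\varepsilon)$ determines $w_0$.}
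\end{equation}

Consider an overlap of tiles $J$ of $\tx$ and $J'$ of $\ty$, with right endpoints $p$ and $q$. Let $w,w'$ be the label sequences following these tiles. Let $Q$ be the sum of the terms of $\nu_{\ty}$ up to and including $J'$, minus the sum of the terms of $\nu_{\tx}$ up to and including $J$. Then
\begin{equation}\label{Q}
Q=\nu_w(\cdot-p)-\nu_{w'}(\cdot-q),
\end{equation}
so $Q$ vanishes on $(-\infty,\min(p,q))$. To the right of both left endpoints of $J$ and $J'$, only these two tiles contribute to the definition of $Q$. These two open half-lines cover $\R$, so $Q$ is determined by $J$ and $J'$. There are three cases.
\begin{enumerate}
\item $p\ne q$, say $p<q$. By \eqref{Q}, the tiles $J,J'$ determine $\nu_w$ on $(-\infty,\tau+q-p)$. By \eqref{first} they determine $w_0$, and hence the next overlap.
\item $p=q$ and $Q\ne0$. Then $Q$ is supported at $p$, so $\nu_w-\nu_{w'}$ does not vanish on $(-\infty,\tau+g_*)$. Thus $w_0\ne w'_0$. The two possible values of $(w_0,w_0')$ give opposite restrictions of $\nu_w-\nu_{w'}$ to that half-line. So again $J,J'$ determine the next overlap.
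\item $p=q$ and $Q=0$. Then $\nu_w=\nu_{w'}$, and $w=w'$ by repeated use of \eqref{first}.
\end{enumerate}

If case (3) occurs arbitrarily far to the left, then $\tx=\ty$. Otherwise, on some left half-line the type of each overlap determines the type of the next one. An infinite backward orbit of a map on a finite set is periodic. So the labels of $\tx$ are periodic on a half-line, contrary to minimality and aperiodicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}(a)]
Extend $\Psi_a$ continuously to $\R$ by constants, and let $\nu_a$ be its distributional derivative. Then $\nu_z=H_z'$. By Lemmas \ref{finite} and \ref{decode}, the relation $\sim$ is equality. So Theorem \ref{general} holds with $K=1$.
\end{proof}

\subsection{Second eigenvalue of modulus one}

Let $\beta=\pm1$. Passing to $\zeta^2$, we assume that $\beta=1$. Now $\lambda$ is an integer and $g_0/g_1$ is rational. The offsets in any one pair of tilings in $\Omega_g$ lie in a coset of the discrete group $\Z g_0+\Z g_1$. Hence the number of overlap types in a pair is at most a constant $K_0$.

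We need a substitute for the function $H_z$. Given $c=(c_0,c_1)\in\R^2$, let $E_z$ be the step function equal to $\ip{u_i}\chi+c_{z_i}$ on the $i$-th tile of $z$. Here the $u_i$ are the letter counts of Section 2.2, and changing their starting point changes $E_z$ by a constant. In $\sigma z$ we start counting at the image of the starting point in $z$.

With this convention, the restriction of $E_{\sigma z}(\lambda\,\cdot)-E_z$ to a tile of type $a$ depends only on $a$, up to translation. Its mean there is $m_a+(\Pi c)_a-c_a$, where $m_a$ does not depend on $c$ and $\Pi_{ab}=M_{ba}g_b/(\lambda g_a)$. The matrix $\Pi$ is stochastic and primitive, so the range of $\Pi-I$ and the constant vectors together span $\R^2$. We can therefore choose $c$ so that this mean has the same value $\kappa$ for both letters. Put
\[
E^n_z(s)=E_{\sigma^nz}(\lambda^ns)-n\kappa.
\]

The difference $E^{n+1}_z-E^n_z$ is uniformly bounded and has mean zero on each tile of $\lambda^{-n}\sigma^nz$. It is thus the derivative of a continuous function of size $O(\lambda^{-n})$ that vanishes at the endpoints of these tiles. Summing, we see that $E^n_z$ converges to a distribution $H_z$ with the following properties.
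\begin{enumerate}
\item[(H1)] $H_{\sigma z}(\lambda\,\cdot)-H_z$ is constant.
\item[(H2)] $H_z-E_z^n$ is the derivative of a continuous function that vanishes at the endpoints of the tiles of $\lambda^{-n}\sigma^nz$. On each of these tiles, that function depends only on $n$ and the type of the tile, up to translation.
\end{enumerate}

For $n=0$, let $W_a$ be the function in (H2) on the tile $[0,g_a]$ of type $a$, extended by zero. Then $H_z'=\nu_z$, where
\[
\nu_a=c_a\delta_0+(\chi_a-c_a)\delta_{g_a}+W_a''.
\]
These distributions satisfy the hypotheses of Lemma \ref{decode}, and the map $z\mapsto\nu_z$ is continuous.

Call a pair in $\Omega_g\times\Omega_g$ \emph{steady} if any two of its overlaps of the same type have the same drift.

\begin{Lemma}\label{steady}
If $(\sigma^n\tx,\sigma^n\ty)$ is steady for every $n\ge0$, then $\tx=\ty$.
\end{Lemma}

\begin{proof}
In a steady pair the drift takes at most $K_0$ values, and it changes by a bounded amount between consecutive overlaps. So the oscillation of $E^n_{\ty}-E^n_{\tx}$ on $\R$ is bounded uniformly in $n$. Its distributional limit $\Delta=H_{\ty}-H_{\tx}$ is therefore a function in $L^\infty(\R)$.

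Let $s$ be a Lebesgue point of $\Delta$, and put $x_n=\sigma^nT_s\tx$ and $y_n=\sigma^nT_s\ty$. By (H1), $\nu_{y_n}-\nu_{x_n}$ is the derivative of $\Delta(s+\lambda^{-n}\,\cdot)$, so it tends to $0$. By Lemma \ref{decode}, every accumulation point of $(x_n,y_n)$ lies on the diagonal. Hence, for large $n$, the tilings $y_n$ and $x_n+t_n$ have the same tiles on $[-1,1]$, where $t_n\to0$.

Applying $\sigma$ shows that $y_{n+1}$ also agrees there with $x_{n+1}+\lambda t_n$. Both shifts are small compared with the tile lengths, so $t_{n+1}=\lambda t_n$ for large $n$. This forces $t_n=0$.

Thus $s$ has a neighborhood on which $\lambda^{-n}\sigma^n\tx$ and $\lambda^{-n}\sigma^n\ty$ have the same tiles for all large $n$. By (H2), on this neighborhood $\Delta$ equals $E^n_{\ty}-E^n_{\tx}$. That difference is the constant $\ip k\chi$, where $k$ is the drift of the common tiles, up to an additive normalization that does not depend on $s$.

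Given two Lebesgue points, take $n$ so large that both neighborhoods contain a common tile of type $0$. These two overlaps have the same type, and hence the same drift. So $\Delta$ is almost everywhere equal to one constant. Then $\nu_{\tx}=\nu_{\ty}$, and Lemma \ref{decode} applies.
\end{proof}

\begin{Lemma}\label{alternative}
Let $h$ not be proportional to $g$, and let $\rho$ be an ergodic self-joining of $\Omega_h$. Then $\rho$ is a time shift of the diagonal measure, or $(I\times T_t)\rho=\rho$ for some nonzero $t\in\Z h_0+\Z h_1$.
\end{Lemma}

\begin{proof}
Let $(x,y)$ be generic for $\rho$. If all its limit pairs are steady, then they all lie on the diagonal, by Lemma \ref{steady}. Apply Lemma \ref{orbits} with equality as the relation. It shows that $y$ lies in the orbit of $x$, which gives the first alternative.

Otherwise, some limit pair has two overlaps of the same type with drifts $k\ne k'$. Then $\ip{k'-k}g=0$, so $M(k'-k)=k'-k$. Since $h$ is not proportional to $g$, we have $t=\ip{k'-k}h\ne0$. By \eqref{offset}, the offsets of the corresponding pairs of $n$-supertiles differ by this same $t$ for all large $n$ in the defining sequence.

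Let $p_n,p'_n$ be the left endpoints of the two supertiles of $x$. Choose a compact interval $U$ of positive length inside the interior of the overlap, measured from the left endpoint of its tile in $\tx$. For $s\in\lambda^nU$, the pairs
\[
(T_{p_n+s}x,\ T_{p_n+s}y)\qquad\text{and}\qquad(T_{p'_n+s}x,\ T_tT_{p'_n+s}y)
\]
agree on $[-\lambda^n/C,\lambda^n/C]$. Average a continuous function along both over $s\in\lambda^nU$. By \eqref{window}, the limits are its integrals with respect to $\rho$ and $(I\times T_t)\rho$. So these two measures are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}(b)]
If $\Omega_h$ is weakly mixing, then $h$ is not proportional to $g$, by \eqref{eigen}. The second alternative of Lemma \ref{alternative} then forces $\rho$ to be the product. So $\Omega_h$ has minimal self-joinings.

Suppose that $|\zeta^2(0)|$ and $|\zeta^2(1)|$ are coprime for the original substitution. Then the subshift is weakly mixing, and $h=(1,1)$ is not proportional to $g$. An ergodic self-joining $\rho_0$ of the subshift suspends to an ergodic self-joining of $\Omega_{(1,1)}$. By Lemma \ref{alternative}, $\rho_0$ is the graph measure of a power of $S$, or it is invariant under $I\times S^t$ for a nonzero integer $t$. In the second case it is the product.

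Finally, a non-atomic transformation or a free flow with minimal self-joinings is mildly mixing \cite[Theorems 2.3 and 2.5]{Son}. This gives the assertions about mild mixing. It also gives the necessity of coprimality, without which the subshift is not weakly mixing.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dichotomy}]
The first assertion follows from Theorem \ref{two}. If $|\beta|<1$, then $\lambda$ is a Pisot number or an integer. Write $h=c\,g+c'\chi$, where $c>0$, and choose $\omega\ne0$ so that $\omega cg$ has entries in $\Z[\lambda]$. Then \eqref{eigen} holds. So $\Omega_h$ is not weakly mixing, and by \cite[Theorem 2.5]{Son} it does not have minimal self-joinings.
\end{proof}

\subsection{More examples}

The substitution $0\to011$, $1\to0$ has $\beta=-1$, and the two lengths in Theorem \ref{main}(i) are $5$ and $3$. So its subshift has minimal self-joinings. The substitution $0\to0111$, $1\to0$ has $\beta=(1-\sqrt{13})/2$, so almost all of its tiling systems have minimal self-joinings.

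The value $K=1$ occurs for every alphabet. Let $\zeta(a)=aa\,01\cdots(d-1)$. Then $\lambda=d+2$, $g=(1,\dots,1)$ and $\beta=2$, and we may take for $\chi$ any vector with distinct entries and sum zero. Since $\Psi_a(\lambda^{-n})=2^{-n}\chi_a$, property \eqref{first} holds with $\tau=0$. Case (2) in the proof of Lemma \ref{decode} cannot occur, because $Q$ is the derivative of a continuous function. The rest of that proof applies unchanged.

In general, however, $K$ cannot be taken to be $1$. On the letters $0,\bar0,1,\bar1$, put
\[
\zeta(0)=0\bar0\,0\bar0\,0\bar0\,1\bar1,\qquad\zeta(1)=0\bar0\,1\bar1\,1\bar1\,1\bar1,
\]
and let $\zeta$ commute with the involution $a\leftrightarrow\bar a$. The eigenvalues are $8,4,0,0$, so Theorem \ref{general} applies. For every $h$, the $1$-supertiles of types $a$ and $\bar a$ have equal lengths. Exchanging them is a nontrivial involution of $\Omega_h$ that commutes with the flow. Since the flow is free, this involution is not one of the maps $T_t$. So no $\Omega_h$ has minimal self-joinings.

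\section{Rigidity and weak mixing}

A rigid weakly mixing tiling system was constructed in \cite[Section 5]{Son} over a rank one subshift of del Junco and Rudolph. Here we find such systems over a substitution. Let
\[
\zeta(0)=0001,\qquad\zeta(1)=0111.
\]
We have $\lambda=4$, $\beta=2$, $g=(1,1)$ and $\chi=(-1,1)$. Both letters have frequency $1/2$. The discrepancy of $\zeta^n(1)$ is $2^n$, so $\zeta$ is aperiodic.

\begin{Theorem}\label{rigid}
The set of $h\in\R^2_+$ for which $\Omega_h$ is rigid and weakly mixing is residual.
\end{Theorem}

\begin{Lemma}\label{dyadic}
Let $h=(u-v,u+v)$, where $u=2^r$ with $r\in\mathbb N$, and $v$ is an integer with $|v|<u$. Then $\Omega_h$ is rigid along the sequence $4^mu$.
\end{Lemma}

\begin{proof}
Fix a test function $f$. Put $\delta(t)=\int|f\circ T_t-f|\,d\mu_h$, an even function of $t$. For real $J\ge1$ put
\[
a(J)=\limsup_{m\to\infty}\ \max_{j\in\Z,\ 0\le j\le J}\delta(4^mju),\qquad a_\infty=\sup_Ja(J)<\infty.
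\]
It suffices to prove that $a_\infty=0$.

Cut every $m$-supertile of a tiling $x$ into four $(m-1)$-supertiles. The first and the last have types $0$ and $1$, whatever the original type; call them \emph{blocks of depth $1$}. Cut the two middle ones in the same way to obtain blocks of depth $2$, and so on. A block of depth $L$ is an $(m-L)$-supertile. For fixed $L$, these blocks occupy a proportion of the line that tends to $2^{-L}$ as $m\to\infty$.

Let $t=4^mju$ with $1\le j\le J$, and let $P$ be a block of depth $L$. The $(m-L)$-supertile lying $4^Lj$ places to the right of $P$ has the same type as $P$. Since $h^{(n)}=4^nu\,g+2^nv\chi$, it is the translate of $P$ by $t+t_P$, where
\[
t_P=2^{m-L}vD_P.
\]
Here $D_P$ is the discrepancy of the word formed by the types of the $4^Lj$ supertiles starting with $P$. By \eqref{disc}, $|D_P|\le C2^L\sqrt J$.

Keep $L$ and $J$ fixed, and let $m\to\infty$. Then $t_P=O(2^m)$, and $f(T_{s+t}x)=f(T_{s-t_P}x)$ for all $s\in P$ except within $O(2^m)$ of the ends. The function $|f\circ T_{-t_P}-f|$ depends only on a window of length $O(2^m)$. Its integral over a supertile of level $\lfloor3m/4\rfloor$ therefore depends only on the type of that supertile, up to an error $O(2^m)$. This error is negligible compared with the length of the supertile. The two types have asymptotically the same frequencies in $P$ as in the whole tiling. Consequently
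\begin{equation}\label{block}
\frac1{|P|}\int_P|f(T_{s+t}x)-f(T_sx)|\,ds=\delta(t_P)+o(1),
\end{equation}
uniformly in $P$.

We can write $|t_P|=4^{m'}j'u$, with $m'=\lfloor(m-L-r)/2\rfloor$ and an integer $j'\le2^{c+L}\sqrt J$, where $c\ge0$ is a constant. Average \eqref{block} over the blocks of depth at most $L_0$. Letting $m\to\infty$ and then $L_0\to\infty$, we obtain
\begin{equation}\label{rec}
a(J)\le\sum_{L\ge1}2^{-L}a\big(2^{c+L}\sqrt J\big).
\end{equation}

Next, slide a window of $4j$ letters along a sequence in $X_\zeta$. Its discrepancy is even, changes by at most $2$ at each step, and has mean zero. So some admissible word $w$ of length $4j$ has discrepancy $0$.

Suppose that $w$ occurs among the types of the $(m-1)$-supertiles. If the first of these supertiles is a block of depth $1$, that block has $t_P=0$. If not, its first $(m-2)$-supertile is a block of depth $2$ with $t_P=0$. Since $w$ has positive frequency, blocks of depth at most $2$ with $t_P=0$ occupy a proportion at least $p(J)>0$ of the line, for all large $m$ and all $1\le j\le J$. The same averaging now gives
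\begin{equation}\label{gain}
a(J)\le(1-p(J))\,a_\infty.
\end{equation}

Let $L_1,L_2,\dots$ be independent random variables with $\mathbb P(L_i=L)=2^{-L}$. Put $Y_0=\log_2J$ and $Y_n=Y_{n-1}/2+c+L_n$. Iterating \eqref{rec} gives $a(J)\le\mathbb E\,a(2^{Y_n})$. For large $n$ we have $\mathbb EY_n\le2c+5$, so $Y_n\le4c+10$ with probability at least $1/2$.

Put $J_0=2^{4c+10}$. Since $a$ is nondecreasing, $a(J)\le(a(J_0)+a_\infty)/2$ for every $J$. Hence $a_\infty\le a(J_0)$, and \eqref{gain} forces $a_\infty=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Enumerate the test functions as $f_1,f_2,\dots$. By \eqref{corr}, the norm $\|f_i\circ T_t-f_i\|_{L^2(\mu_h)}$ is continuous in $h$. The set of $h$ for which $\Omega_h$ is rigid equals
\[
\bigcap_{n\ge1}\ \bigcup_{t>n}\big\{h:\ \|f_i\circ T_t-f_i\|_{L^2(\mu_h)}<1/n\ \text{ for all } i\le n\big\},
\]
so it is a $G_\delta$ set. It contains all positive multiples of the vectors in Lemma \ref{dyadic}, and these are dense in $\R^2_+$. The set of $h$ with $h_0/h_1$ irrational is also a dense $G_\delta$ set, and for these $h$ the system is weakly mixing by Section 4.
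\end{proof}

\end{document}
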